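\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{{\bR^{2d}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\begin{abstract}
Cordero and Giacchi proved that shift-invertible metaplectic Wigner distributions $W_\cA(f,g)$ characterize the modulation spaces $M^{p,q}_m(\rd)$, under a triangularity condition when $p\neq q$. We give a short proof of their theorem. The functional $f\mapsto W_\cA(f,g)(0)$ is the pairing with a distribution $h$, and moving the origin by time-frequency shifts identifies $W_\cA(f,g)$ with a rescaled short-time Fourier transform with window $h$. The same identity shows that $h$ is a Schwartz function. No factorization of symplectic matrices and no estimate for $W_\cA$ is needed. The argument also provides non-smooth windows without any invariance assumption on the control weight.
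\end{abstract}

\title[Shift-invertible distributions and modulation spaces]{A Short Proof of the Symplectic Characterization of Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces \cite{F1} measure a tempered distribution $f$ through its short-time Fourier transform (STFT) $V_gf$: the norm of $f$ in $M^{p,q}_m(\rd)$ is that of $V_gf$ in the weighted mixed norm space $L^{p,q}_m(\rdd)$. Other time-frequency representations serve the same purpose, for instance the Wigner distribution \cite{Gos11} and the $\tau$-Wigner distributions with $\tau\neq0,1$ \cite{CR1}. All of them belong to the family of \emph{metaplectic Wigner distributions} of Cordero and Rodino \cite{CR1},
\[
W_\cA(f,g)=\mu(\cA)(f\otimes\bar g),
\]
where $\mu(\cA)$ is a metaplectic operator attached to $\cA\in Sp(2d,\bR)$. It is then natural to ask which $\cA$ satisfy
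\begin{equation}\label{char}
\norm{W_\cA(f,g)}_{L^{p,q}_m}\asymp\norm{f}_{M^{p,q}_m},\qquad f\in\cS'(\rd).
\end{equation}
Here and below a norm is $+\infty$ outside its space. Thus \eqref{char} includes the statement that $f\in M^{p,q}_m$ if and only if $W_\cA(f,g)\in L^{p,q}_m$.

A time-frequency shift of $f$ by $w$ translates $|W_\cA(f,g)|$ by $E_\cA w$, where $E_\cA$ is the submatrix of $\cA$ given in \eqref{EF}. Following \cite{CR2}, $W_\cA$ is called \emph{shift-invertible} when $E_\cA$ is invertible. After partial results in \cite{CGR,CR2}, Cordero and Giacchi obtained the following answer \cite[Theorem 1.1]{CG1}.

\begin{theorem}\label{main}
Let $1\leq p,q\leq\infty$, $g\in\cS(\rd)\setminus\{0\}$, and let $m$ be a $v$-moderate weight. Assume that $W_\cA$ is shift-invertible and $m\circ E_\cA^{-1}\asymp m$.\\
(i) If $E_\cA$ is upper triangular, then \eqref{char} holds.\\
(ii) If, in addition, $(v\otimes v)\circ\cA^{-1}\asymp v\otimes v$, then (i) holds for every $g\in M^1_v(\rd)\setminus\{0\}$.\\
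(iii) If $p=q$, then \eqref{char} holds with no triangularity assumption.
\end{theorem}

For part $(iii)$, the condition on $m$ is spelled out in \cite[Theorem 3.10]{CG1}. It cannot be omitted, see Example \ref{exweight}.

The proof in \cite{CG1} combines two reproducing formulas for $W_\cA$ with two convolution estimates. For $(ii)$ it also uses the boundedness of metaplectic operators on weighted modulation spaces, due to F\"uhr and Shafkulovska \cite{FS}. Cordero and Giacchi later found a second proof \cite[Corollary 4.4 and Theorem 7.1]{CG2}, which is reviewed in \cite{CCGR,CG3}. It rests on the formula
\begin{equation}\label{introid}
|W_\cA(f,g)(E_\cA w)|=|\det E_\cA|^{-1/2}\,|V_{Dg}f(w)|,
\end{equation}
where $D$ is a metaplectic operator on $L^2(\rd)$. The norm equivalence follows quickly from \eqref{introid}, so the work lies in the formula itself. It is obtained by deriving the relations among four submatrices of $\cA$, factoring $\cA$ into four symplectic matrices, and identifying the operator attached to each factor. Another route to a formula of this kind, recalled in \cite[Section 2]{GNS}, goes through the pre-Iwasawa decomposition of $\cA$.

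In this work we obtain \eqref{introid} without decomposing $\cA$. We use the value at the origin to \emph{define} the new window:
\[
\la f,Dg\ra=|\det E_\cA|^{1/2}\,W_\cA(f,g)(0).
\]
Replacing $f$ by a time-frequency shift of $f$ gives \eqref{introid} in one line, and the regularity of $Dg$ is read off from the resulting identity. We never need to know that $D$ is metaplectic. The only inputs are the basic properties of $\mu(\cA)$ and the classical fact that $M^{p,q}_m$ does not depend on the window of the STFT.

Formula \eqref{introid} and the passage from it to \eqref{char} belong to \cite{CG2}; our contribution is the derivation of the formula. Evaluation at the origin is itself a classical device, used to describe translation-invariant operators and Cohen's class, cf.\ \cite[Section 4.5]{book}. Covariance is also the starting point of Gr\"ochenig and Shafkulovska \cite{GS}, who show that it characterizes metaplectic Wigner distributions.

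Shifting $g$ together with $f$, we find that in $(i)$ and $(iii)$ every non-zero window in $M^1_{v\circ\delta_\cA}(\rd)$ is admissible, for an explicit matrix $\delta_\cA$. For $v(z)=(1+|z|)^s$, $s\geq0$, this class is $M^1_v(\rd)$, with no condition on $v\otimes v$. Part $(ii)$ follows from the case $s=0$, because its hypotheses turn out to force $m\asymp1$.

\textbf{Outline.} Section \ref{sec:prel} collects the standard facts we use. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Section \ref{sec:ex} gives two examples. Appendix \ref{app} contains the elementary lemma on weights, which is needed only for part $(ii)$.

\section{Preliminaries}\label{sec:prel}

\textbf{Notation.} The inner product $\la\cdot,\cdot\ra$ of $L^2$ is antilinear in its second entry and is extended to $\cS'\times\cS$ and $\cS\times\cS'$. The space $\cS'$ carries the weak$^*$ topology, for which $\cS$ is dense and $(f,g)\mapsto f\otimes\bar g$ is separately continuous. For functions, $(f\otimes g)(x,y)=f(x)g(y)$. We write $a\lesssim b$ if $a\leq Cb$ with a uniform constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In any dimension, for $w=(x,\xi)$ we set
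\[
\pi(w)f(t)=e^{2\pi i\xi\cdot t}f(t-x),\qquad \rho(w)=e^{-\pi ix\cdot\xi}\pi(w).
\]
Then $\rho(w)$ is unitary, $\rho(w)^{-1}=\rho(-w)$, and for continuous $G$
\begin{equation}\label{at0}
\big(\rho(-a,-b)G\big)(0)=e^{-\pi ia\cdot b}\,G(a).
\end{equation}

\subsection{Weights and mixed norms}
The weight $v$ on $\rdd$ is positive, continuous, even and submultiplicative, hence $v\geq1$. As in \cite{CG1}, we work with tempered distributions and with $\cS\subset L^1_v$, that is, $v$ grows at most polynomially. A positive continuous weight $m$ is \emph{$v$-moderate}, $m\in\cM_v(\rdd)$, if $m(z+w)\lesssim v(z)m(w)$. We put
\[
\norm{G}_{L^{p,q}}=\big\|\,\xi\mapsto\norm{G(\cdot,\xi)}_{L^p}\big\|_{L^q},\qquad \norm{G}_{L^{p,q}_m}=\norm{mG}_{L^{p,q}}.
\]
A matrix $E\in GL(2d,\bR)$ is \emph{upper triangular} if $E(x,\xi)=(E_{11}x+E_{12}\xi,E_{22}\xi)$ for some $d\times d$ blocks $E_{jk}$. If $E$ is upper triangular, or if $p=q$, then
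\begin{equation}\label{cov}
\norm{G\circ E}_{L^{p,q}}=c\,\norm{G}_{L^{p,q}}
\end{equation}
for all measurable $G$, cf.\ \cite{CG1,FS}. In the first case, changing variables in $x$ and then in $\xi$ gives \eqref{cov} with $c=|\det E_{11}|^{-1/p}|\det E_{22}|^{-1/q}$. In the second, a single change of variables gives $c=|\det E|^{-1/p}$.

\subsection{The STFT and modulation spaces \cite{F1,book}}
The operator
\[
\cV G(x,\xi)=\int_{\rd}G(t,t-x)e^{-2\pi i\xi\cdot t}\,dt
\]
is a measure-preserving linear change of variables followed by a partial Fourier transform. So it is unitary on $L^2(\rdd)$ and an automorphism of $\cS(\rdd)$ and of $\cS'(\rdd)$. The STFT of $f,g\in\cS'(\rd)$ is $V_gf=\cV(f\otimes\bar g)$. If one of $f,g$ is in $\cS$, or both are in $L^2$, it is the function $V_gf(w)=\la f,\pi(w)g\ra$.

Fix $\varphi\in\cS(\rd)\setminus\{0\}$. The space $M^{p,q}_m(\rd)$ consists of the $f\in\cS'(\rd)$ for which $\norm{f}_{M^{p,q}_m}=\norm{V_\varphi f}_{L^{p,q}_m}$ is finite. Writing $M^1_v=M^{1,1}_v$, we have $\cS\subset M^1_v\subset M^1\subset L^2$. We use the classical change of window \cite[Proposition 11.3.2 and Theorem 11.3.7]{book}.

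\begin{proposition}\label{window}
Let $1\leq p,q\leq\infty$, $m\in\cM_v(\rdd)$ and $h\in M^1_v(\rd)\setminus\{0\}$. Then $\norm{V_hf}_{L^{p,q}_m}\asymp\norm{f}_{M^{p,q}_m}$ for $f\in\cS'(\rd)$.
\end{proposition}

This is often stated for $f\in M^{p,q}_m$ only, but the usual proof covers any $f\in\cS'$ with $V_hf\in L^{p,q}_m$. Indeed, take $\gamma\in\cS$ with $\la\gamma,h\ra=1$. Then $V_\gamma f(w)=\la V_hf,V_\gamma(\pi(w)\gamma)\ra$, so $|V_\gamma f|\leq|V_hf|\ast|V_\gamma\gamma|\in L^{p,q}_m$, and $f\in M^{p,q}_m$.

\subsection{Metaplectic operators and Wigner distributions}
The group $Sp(2d,\bR)$ consists of the real $4d\times4d$ matrices that preserve the form $\sigma((z,\zeta),(z',\zeta'))=\zeta\cdot z'-z\cdot\zeta'$ on $\rdd\times\rdd$. A metaplectic operator $\mu(\cA)$ attached to $\cA\in Sp(2d,\bR)$ is unitary on $L^2(\rdd)$ and satisfies
\begin{equation}\label{inter}
\mu(\cA)\rho(\lambda)=\rho(\cA\lambda)\mu(\cA),\qquad\lambda\in\bR^{4d}.
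\end{equation}
It is an automorphism of $\cS(\rdd)$ and of $\cS'(\rdd)$ \cite[Proposition 4.27]{folland}. Hence $W_\cA(f,g)=\mu(\cA)(f\otimes\bar g)$ is defined for all $f,g\in\cS'(\rd)$. Since $\rho(x,\xi)f\otimes\overline{\rho(y,\eta)g}=\rho(x,y,\xi,-\eta)(f\otimes\bar g)$, relation \eqref{inter} gives
\begin{equation}\label{shift2}
W_\cA\big(\rho(x,\xi)f,\rho(y,\eta)g\big)=\rho\big(\cA(x,y,\xi,-\eta)\big)W_\cA(f,g).
\end{equation}
Split $\cA=(A_{jk})_{j,k=1}^4$ into $d\times d$ blocks and set
\begin{equation}\label{EF}
E_\cA=\begin{pmatrix}A_{11}&A_{13}\\A_{21}&A_{23}\end{pmatrix},\qquad
F_\cA=\begin{pmatrix}A_{31}&A_{33}\\A_{41}&A_{43}\end{pmatrix}.
\end{equation}
For $y=\eta=0$, formula \eqref{shift2} reads
\begin{equation}\label{shift1}
W_\cA(\rho(w)f,g)=\rho(E_\cA w,F_\cA w)W_\cA(f,g),\qquad w\in\rdd.
\end{equation}

\section{Shift-invertible distributions and modulation norms}\label{sec:proof}

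Throughout this section $W_\cA$ is shift-invertible. We abbreviate
\[
E=E_\cA,\qquad F=F_\cA,\qquad \kappa=|\det E|^{1/2},\qquad \chi(w)=e^{\pi i(x\cdot\xi+Ew\cdot Fw)},
\]
where $w=(x,\xi)$.

\subsection{Evaluation at the origin}

\begin{proposition}\label{key}
There is a linear isometry $D:L^2(\rd)\to L^2(\rd)$, mapping $\cS(\rd)$ into itself, such that
\begin{equation}\label{id}
\kappa\,W_\cA(f,g)\circ E=\chi\,V_{Dg}f,\qquad f\in\cS'(\rd),\ g\in L^2(\rd).
\end{equation}
\end{proposition}

\begin{proof}
Let $g\in\cS(\rd)$. The functional $f\mapsto W_\cA(f,g)(0)$ is linear and continuous on $\cS(\rd)$. Therefore
\begin{equation}\label{defD}
\la f,Dg\ra=\kappa\,W_\cA(f,g)(0),\qquad f\in\cS(\rd),
\end{equation}
defines $Dg\in\cS'(\rd)$, linearly in $g$. Replace $f$ by $\rho(-w)f$. By \eqref{shift1} and \eqref{at0},
\[
e^{\pi ix\cdot\xi}\,V_{Dg}f(w)=\la\rho(-w)f,Dg\ra=\kappa\,e^{-\pi iEw\cdot Fw}\,W_\cA(f,g)(Ew).
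\]
This is \eqref{id} for $f,g\in\cS(\rd)$. Equivalently,
\[
f\otimes\overline{Dg}=\cV^{-1}\big(\bar\chi\,\kappa\,[\mu(\cA)(f\otimes\bar g)]\circ E\big).
\]
The right-hand side is a Schwartz function with $L^2$ norm $\norm{f}_2\norm{g}_2$. Taking any $f\neq0$, we get $Dg\in\cS(\rd)$ and $\norm{Dg}_2=\norm{g}_2$. So $D$ extends to an isometry of $L^2(\rd)$. Both sides of \eqref{id} are now separately continuous from $\cS'(\rd)\times L^2(\rd)$ to $\cS'(\rdd)$, and the identity extends by density.
\end{proof}

\begin{theorem}\label{general}
Let $1\leq p,q\leq\infty$ and $m\in\cM_v(\rdd)$ with $m\circ E^{-1}\asymp m$. Assume that $E$ is upper triangular or that $p=q$. Then \eqref{char} holds for every $g\in L^2(\rd)\setminus\{0\}$ with $Dg\in M^1_v(\rd)$, in particular for every $g\in\cS(\rd)\setminus\{0\}$.
\end{theorem}

\begin{proof}
We have $m\circ E\asymp m$ and $Dg\neq0$. By \eqref{cov}, \eqref{id} and Proposition \ref{window},
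\[
\norm{W_\cA(f,g)}_{L^{p,q}_m}\asymp\norm{(m\circ E)\,V_{Dg}f}_{L^{p,q}}\asymp\norm{V_{Dg}f}_{L^{p,q}_m}\asymp\norm{f}_{M^{p,q}_m}.\qedhere
\]
\end{proof}

This proves parts $(i)$ and $(iii)$ of Theorem \ref{main}.

\subsection{The window class}
It remains to see when $Dg\in M^1_v(\rd)$. Define
\[
\delta_\cA=E^{-1}\begin{pmatrix}-A_{12}&A_{14}\\-A_{22}&A_{24}\end{pmatrix}.
\]
For $w=(x,\xi)$ and $u=(y,\eta)$, the first $2d$ coordinates of $\cA(x,y,\xi,-\eta)$ are $E(w-\delta_\cA u)$. In other words, shifting $f$ by $\delta_\cA u$ cancels the translation produced by shifting $g$ by $u$.

\begin{lemma}\label{lemD}
We have $D\rho(u)=\rho(\delta_\cA u)D$ for all $u\in\rdd$. The matrix $\delta_\cA$ is invertible, and $g\in L^2(\rd)$ satisfies $Dg\in M^1_v(\rd)$ if and only if $g\in M^1_{v\circ\delta_\cA}(\rd)$.
\end{lemma}

\begin{proof}
For $w=\delta_\cA u$, the operator on the right of \eqref{shift2} is a pure modulation, which does not change the value at $0$. By \eqref{defD},
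\[
\la\rho(\delta_\cA u)f,D\rho(u)g\ra=\la f,Dg\ra,\qquad f,g\in\cS(\rd),
\]
and the first claim follows. If $\delta_\cA u=0$, then $\rho(u)$ is the identity because $D$ is injective, so $u=0$. Finally, for $g\in L^2(\rd)$,
\[
|V_{D\varphi}(Dg)(\delta_\cA u)|=|\la Dg,D\rho(u)\varphi\ra|=|V_\varphi g(u)|.
\]
Since $D\varphi\in\cS(\rd)\setminus\{0\}$, integrating against $v(\delta_\cA u)\,du$ gives the last claim.
\end{proof}

Thus Theorem \ref{general} applies to every non-zero $g\in M^1_{v\circ\delta_\cA}(\rd)$.

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
By Lemma \ref{lemW}, $m\asymp1$, so $m$ is moderate with respect to the constant weight $1$. Theorem \ref{general} and Lemma \ref{lemD}, applied with that weight, give \eqref{char} for every non-zero $g$ in $M^1(\rd)\supset M^1_v(\rd)$.
\end{proof}

\begin{remark}
$(a)$ Although we did not need it, $D$ is the metaplectic operator found in \cite{CG2}. Let $\sigma$ also denote the symplectic form of $\rdd$, so that $\rho(u)\rho(u')=e^{2\pi i\sigma(u,u')}\rho(u')\rho(u)$. By Lemma \ref{lemD}, the bilinear form $\sigma(\delta_\cA u,\delta_\cA u')-\sigma(u,u')$ is integer-valued, hence zero. So $\delta_\cA$ is symplectic, and by Schur's lemma $D=\mu(\delta_\cA)$ up to a unimodular constant.\\
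$(b)$ For Schwartz windows, Proposition \ref{window} holds for all $0<p,q\leq\infty$ \cite{Galperin}. The proof of Theorem \ref{general} then gives, without change, the quasi-Banach versions of $(i)$ and $(iii)$ obtained in \cite[Theorem 7.1]{CG2}.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Formula \eqref{defD} computes $D$ directly. For $\tau\neq0,1$, the $\tau$-Wigner distribution
\[
W_\tau(f,g)(x,\xi)=\int_{\rd}f(x+\tau t)\overline{g(x-(1-\tau)t)}e^{-2\pi i\xi\cdot t}\,dt
\]
has $E(x,\xi)=((1-\tau)x,\tau\xi)$ and $F(x,\xi)=(\xi,-x)$. Setting $x=\xi=0$ and $s=\tau t$, we find $Dg(s)=|\frac{\tau-1}{\tau}|^{d/2}g(\frac{\tau-1}{\tau}s)$. Then \eqref{id} is the familiar identity
\[
|\tau(1-\tau)|^{d/2}\,W_\tau(f,g)((1-\tau)x,\tau\xi)=e^{2\pi i(1-\tau)x\cdot\xi}\,V_{Dg}f(x,\xi).
\]
\end{example}

\begin{example}\label{exweight}
The condition on $m$ is necessary, also when $p=q$. Let $g\in\cS(\rd)\setminus\{0\}$. From \eqref{shift1} and the bounds $m(a)/v(z)\lesssim m(z+a)\lesssim v(z)m(a)$ we get, uniformly in $w$,
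\[
\norm{W_\cA(\rho(w)g,g)}_{L^{p,q}_m}\asymp m(E_\cA w),\qquad\norm{\rho(w)g}_{M^{p,q}_m}\asymp m(w).
\]
So \eqref{char} implies $m\circ E_\cA\asymp m$. For instance, $W_\cA(f,g)=V_g\hat f$ is shift-invertible with $E_\cA(x,\xi)=(\xi,-x)$, and it fails \eqref{char} for $m(x,\xi)=1+|x|$.
\end{example}

\appendix
\section{}\label{app}

Here we show that the hypotheses of Theorem \ref{main} $(ii)$ allow only trivial weights $m$. The proof uses submultiplicativity and linear algebra. Its first step is modeled on the classical proof that $L$-projections of a Banach space commute \cite{Cun}.

\begin{lemma}\label{lemW}
Let $\cA\in Sp(2d,\bR)$ have $E=E_\cA$ invertible and upper triangular, and assume $(v\otimes v)\circ\cA^{-1}\asymp v\otimes v$. If $m\in\cM_v(\rdd)$ and $m\circ E^{-1}\asymp m$, then $m\asymp1$.
\end{lemma}

\begin{proof}
Write $\cA(z,\zeta)=(Pz+Q\zeta,Rz+S\zeta)$, so that
\begin{equation}\label{hyp}
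v(Pz+Q\zeta)\,v(Rz+S\zeta)\asymp v(z)\,v(\zeta),\qquad z,\zeta\in\rdd.
\end{equation}
Let $X=\rd\times\{0\}$ and $Y=\{0\}\times\rd$. Since $E(x,\xi)=P(x,0)+Q(\xi,0)$, the assumptions on $E$ give
\begin{equation}\label{XY}
PX=X,\qquad QX=EY,\qquad PX+QX=\rdd,\qquad X\cap\ker Q=\{0\}.
\end{equation}
By submultiplicativity, $N=\{z:\sup_{t\in\bR}v(tz)<\infty\}$ is a subspace on which $v$ is bounded. Put $U=N^\perp$. By \eqref{hyp}, $\cA$ preserves $N\times N$, hence also its symplectic complement $U\times U$. So $P$ and $Q$ map $N$ into $N$ and $U$ into $U$.

\emph{Step 1: $TPU\cap TQU=\{0\}$ for $T\in\{I,P,Q\}$.} Let
\[
\Delta(a,b)=\frac{v(a)v(b)}{v(a+b)}\geq1.
\]
Setting $\zeta=0$ or $z=0$ in \eqref{hyp} gives $v\asymp(v\circ P)(v\circ R)\asymp(v\circ Q)(v\circ S)$. It follows that $\Delta(Ta,Tb)\lesssim\Delta(a,b)$ and, using \eqref{hyp} again, that $\Delta(Pz,Q\zeta)\Delta(Rz,S\zeta)\asymp1$. Therefore $\Delta(TPz,TQ\zeta)\lesssim1$. If $a\in TPU\cap TQU$, then $v(ta)^2=v(0)\Delta(ta,-ta)$ is bounded in $t$, so $a\in N\cap U=\{0\}$.

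\emph{Step 2: $QU=\{0\}$.} Let $X'$ be the orthogonal projection of $X$ onto $U$. By \eqref{XY}, $PX'=X'$ and $PX'+QX'=U$. Since $PU\cap QU=\{0\}$, this forces $PU=PX'=X'$ and $QU=QX'$. For $T\in\{P,Q\}$ we obtain
\[
TQU\subset TU=TX'=TPU,
\]
and Step 1 yields $TQU=\{0\}$. Thus every $a\in QU$ satisfies $Pa=Qa=0$, whence
\[
|a|^2=\sigma\big(\cA(0,a),\cA(a,0)\big)=\sigma\big((0,Sa),(0,Ra)\big)=0.
\]

\emph{Step 3.} By Step 2 and \eqref{XY}, we have $EY=QX\subset QN\subset N$ and $U\cap X=\{0\}$. Taking orthogonal complements in the last relation gives $N+Y=\rdd$. Since $v$ is bounded on $N$,
\[
m(n+y)\asymp m(y)\asymp m(Ey)\asymp m(0),\qquad n\in N,\ y\in Y.\qedhere
\]
\end{proof}

\end{document}
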